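# Locally private quadratic forms by plug-in: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kamath, Kumar, Manurangsi and Sealfon proved that any quadratic form $h^TWh$ of the users' histogram can be estimated under non-interactive local differential privacy with mean squared error $O(\zeta(W)^2\log k/(\varepsilon^2n))$. Here $\zeta$ is an approximate factorization norm. We give a short, self-contained proof: answer the linear queries, fit a distribution to the answers, and evaluate the form there. The analysis is a difference of two squares, and no dimension reduction is needed. As complements, we give short proofs of sharper versions of their interactive upper bound and their lower bound.

## 1. The theorem and previous work

There are $n$ users, and user $i$ holds $x_i\in[k]$, where $k\ge2$. Let $\Delta$ be the set of probability vectors on $[k]$, let $\mathbf 1_a$ be the point mass at $a$, and let $h=\frac1n\sum_i\mathbf 1_{x_i}$. Given $W\in\mathbb R^{k\times k}$, we want to estimate $h^TWh$.

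In a *non-interactive $\varepsilon$-LDP protocol*, each user applies the same randomizer to her input, using private coins only, and sends the result to an analyst. The law $P_a$ of the message on input $a$ must satisfy $P_a\le e^\varepsilon P_b$ for all $a,b$.

Write $\|\cdot\|_\infty$ for the largest absolute entry of a vector or matrix. The factorization norm $\gamma_2(A)$ is the least $\gamma\ge0$ such that $A_{ab}=\gamma\langle u_a,v_b\rangle$ for some vectors of length at most $1$. We may take these to be unit vectors, by padding the $u_a$ in one new coordinate and the $v_b$ in another. Put
$$\zeta(W)=\min_A\Big\{\gamma_2(A)+\varepsilon\sqrt n\,\|W-A\|_\infty\Big\}.$$
This is the quantity called $\zeta(W,n)$ in [1]. The main theorem of that paper is the following, here with an explicit constant.

**Theorem 1** ([1, Theorem 5]). *Let $0<\varepsilon\le1$. For every $W\in\mathbb R^{k\times k}$ and every $n$, there is a non-interactive $\varepsilon$-LDP protocol whose output $T$ satisfies, on every input,*
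$$\sqrt{\mathbb E\,(T-h^TWh)^2}\ \le\ 46\,\frac{\zeta(W)\sqrt{\ln 2k}}{\varepsilon\sqrt n}.$$

Our proof covers any bounded range $\varepsilon\le\varepsilon_0$, with $21\varepsilon_0/\tanh(\varepsilon_0/2)$ in place of $46$. The usual convention $\varepsilon=O(1)$ is implicit in [1]. The proof there uses a vector randomizer with noise $O(1/\varepsilon)$ in every direction, which is impossible for large $\varepsilon$ in high dimension [7].

**Previous work.** Bell, Bellet, Gascón and Kulkarni [2] gave protocols for Lipschitz kernels and for AUC. Edmonds, Nikolov and Ullman [3] showed that the approximate $\gamma_2$ norm governs the error for the *linear* queries $Wh$.

The only proof of Theorem 1 that I know of is the original one. It factors $W=L^TR$, privatizes $Lh$ and $Rh$ separately with the sub-Gaussian randomizer of [4], and takes the inner product of the two estimates. The product of the two noise vectors grows with the dimension of the factorization. To control it, the proof introduces rank-restricted approximate factorization norms, bounds them by the Johnson–Lindenstrauss lemma, and balances dimension against distortion. The paper [1] also gives a black-box reduction to linear queries, but that reduction costs a second round.

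**What is new.**

- Lemma 2 reduces quadratic forms to linear queries, with sup-norm error, by post-processing alone. Its two-line proof replaces the second privatized vector, the product-of-noises estimate, the rank-restricted norms, the Johnson–Lindenstrauss lemma and the balancing.
- The only other ingredient is the standard mechanism for linear queries. We prove it from scratch, including the randomizer, which [1] quotes. Section 2 is therefore the entire proof of Theorem 1.
- Section 3, which is not needed for Theorem 1, treats the other two theorems of [1]. The interactive protocol drops from three rounds to two, and the lower bound no longer loses a logarithmic factor.

## 2. Proof of Theorem 1

Fitting a distribution to noisy answers is a standard device in private query release [5]. The point is that the fitted distribution also gets the quadratic form right.

**Lemma 2 (plug-in).** *Let $S\in\mathbb R^{k\times k}$ be symmetric, let $z\in\mathbb R^k$, and let $p\in\Delta$ minimize $\|Sp-z\|_\infty$. Then for every $h\in\Delta$,*
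$$|p^TSp-h^TSh|\le4\|z-Sh\|_\infty .$$

*Proof.* By minimality, $\|S(p-h)\|_\infty\le\|Sp-z\|_\infty+\|z-Sh\|_\infty\le2\|z-Sh\|_\infty$. By symmetry, $p^TSp-h^TSh=(p+h)^TS(p-h)$, and $\|p+h\|_1=2$. ∎

The next lemma is the factorization mechanism of [3], run with a Gaussian form of the half-space randomizer of Duchi, Jordan and Wainwright [6] (see also [4]). Put $\tau=\tanh(\varepsilon/2)$.

**Lemma 3 (linear queries).** *For every $A\in\mathbb R^{k\times k}$ and $\varepsilon>0$, there is a non-interactive $\varepsilon$-LDP protocol whose output $z$ satisfies*
$$\mathbb E\|z-Ah\|_\infty^2\le\frac{8\pi\,\gamma_2(A)^2\ln 2k}{\tau^2n}.$$

*Proof.* Write $A_{ab}=\gamma\langle u_a,v_b\rangle$ with unit vectors and $\gamma=\gamma_2(A)$. User $i$ draws a standard Gaussian vector $G$. With probability $(1+\tau)/2$ she sends whichever of $\pm G$ has positive inner product with $v_{x_i}$, and otherwise she sends the other one. Relative to the standard Gaussian measure, her message $Y_i$ has density
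$$1+\tau\operatorname{sgn}\langle y,v_{x_i}\rangle .$$
Three facts can be read off this density.

1. The protocol is $\varepsilon$-LDP, since $(1+\tau)/(1-\tau)=e^\varepsilon$.
2. $\mathbb EY_i=c\,v_{x_i}$, where $c=\tau\,\mathbb E|\langle G,v_{x_i}\rangle|=\tau\sqrt{2/\pi}$.
3. If $s_i$ is an independent uniform sign, then $s_iY_i$ is exactly standard Gaussian.

The analyst outputs $z_a=\frac{\gamma}{cn}\sum_i\langle u_a,Y_i\rangle$. By fact 2,
$$(z-Ah)_a=\frac{\gamma}{cn}\Big\langle u_a,\sum_i(Y_i-\mathbb EY_i)\Big\rangle. \tag{1}$$
Let $\nu(y)=\max_a|\langle u_a,y\rangle|$, which is a seminorm, and let $Y_i'$ be independent copies of the $Y_i$. We symmetrize, using Jensen's inequality and the symmetry of $Y_i-Y_i'$, then the triangle inequality, then fact 3:
$$\mathbb E\,\nu\Big(\sum_i(Y_i-\mathbb EY_i)\Big)^2\le\mathbb E\,\nu\Big(\sum_is_i(Y_i-Y_i')\Big)^2\le4\,\mathbb E\,\nu\Big(\sum_is_iY_i\Big)^2=4n\,\mathbb E\,\nu(G)^2 .$$
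By Jensen's inequality again,
$$\exp\big(\mathbb E\,\nu(G)^2/4\big)\le\sum_a\mathbb E\,e^{\langle u_a,G\rangle^2/4}=\sqrt2\,k.$$
So $\mathbb E\,\nu(G)^2\le4\ln2k$, and (1) gives $\mathbb E\|z-Ah\|_\infty^2\le16\gamma^2\ln(2k)/(c^2n)$, as claimed. ∎

**Proof of Theorem 1.** Let $A$ attain the minimum defining $\zeta(W)$, and let $S=(A+A^T)/2$. Then $\gamma_2(S)\le\gamma_2(A)$, because $A_{ab}=\gamma\langle u_a,v_b\rangle$ implies
$$S_{ab}=\gamma\Big\langle \tfrac1{\sqrt2}(u_a,v_a),\ \tfrac1{\sqrt2}(v_b,u_b)\Big\rangle.$$

Run Lemma 3 on $S$ to get $z$. The analyst finds $p\in\Delta$ minimizing $\|Sp-z\|_\infty$, which is a linear program, and outputs $T=p^TSp$. This is post-processing, so the protocol is non-interactive and $\varepsilon$-LDP.

Since $h^TSh=h^TAh$ is within $\|W-A\|_\infty$ of $h^TWh$, Lemma 2 gives
$$|T-h^TWh|\le\|W-A\|_\infty+4\|z-Sh\|_\infty .$$
By Lemma 3 and $4\sqrt{8\pi}<21$,
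$$\sqrt{\mathbb E(T-h^TWh)^2}\le\|W-A\|_\infty+\frac{21\,\gamma_2(A)\sqrt{\ln2k}}{\tau\sqrt n}.$$
For $\varepsilon\le1$, concavity gives $\tau\ge\varepsilon\tanh(1/2)\ge0.46\,\varepsilon$. The right side is therefore at most $46\,\zeta(W)\sqrt{\ln 2k}/(\varepsilon\sqrt n)$. ∎

*Remark.* The factor $\log k$ is the one stated in [1], and I do not claim it is optimal. Enlarging the distortion parameter in the original proof by $(\log k)^{1/4}$ would lower it to $\sqrt{\log k}$. The plug-in argument does not give that refinement.

## 3. Complements: the other two theorems of [1]

Throughout this section, $0<\varepsilon\le1$.

### 3.1 Two rounds suffice

Theorem 8 of [1] obtains the error below in three rounds, under a slightly stronger condition on $n$. The idea of centering at a rough estimate is taken from there. We do not need the clipping analysis.

**Theorem 4.** *Let $B=\|W\|_\infty>0$, $\gamma=\gamma_2(W)$ and $N=\varepsilon^2n$. If $N\ge(\gamma/B)^4\ln2k$, then a two-round $\varepsilon$-LDP protocol estimates $h^TWh$ with mean squared error $O(B^2/N)$.*

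*Proof.* Write $W_{ab}=\gamma\langle u_a,v_b\rangle$ with unit vectors. Let $K_{ab}=\langle u_a,u_b\rangle$, so that $\gamma_2(K)\le1$.

In round one, run Lemma 3 twice, independently, each time with parameter $\varepsilon/3$. The run on $W$ uses the factorization above and gives messages $Y_i$ and output $z$. The run on $K$ gives $z'$. The analyst finds $p\in\Delta$ minimizing $\|Kp-z'\|_\infty$ and broadcasts $w=z+W^Tp$.

In round two, user $i$ sends $w_{x_i}$ plus Laplace noise of scale $6\|w\|_\infty/\varepsilon$. This is $\varepsilon/3$-private for every $w$, so the whole protocol is $\varepsilon$-LDP by composition. The analyst outputs the average of these messages minus $p^Tz$.

The averaged Laplace noise has second moment $72\,\mathbb E\|w\|_\infty^2/N$. We have $\|w\|_\infty\le2B+\|z-Wh\|_\infty$. Lemma 3, the hypothesis on $N$ and $B\le\gamma$ give
$$\mathbb E\|z-Wh\|^2_\infty=O(\gamma^2\ln(2k)/N)=O(B^2).$$
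So this noise contributes $O(B^2/N)$.

By (1), with $c=\Theta(\varepsilon)$, the remaining error is
$$(h-p)^T(z-Wh)=\frac\gamma{cn}\sum_i\langle\xi,Y_i-\mathbb EY_i\rangle,\qquad \xi=\sum_a(h_a-p_a)u_a .$$
The vector $\xi$ is independent of the $Y_i$, and each $Y_i$ is a standard Gaussian up to sign. So the second moment of this error is $O(\gamma^2\,\mathbb E\|\xi\|_2^2/N)$. As in Lemma 2,
$$\|\xi\|_2^2=(h-p)^TK(h-p)\le4\|z'-Kh\|_\infty .$$
By Lemma 3, $\mathbb E\|\xi\|_2^2=O(\sqrt{\ln(2k)/N})=O(B^2/\gamma^2)$, which finishes the proof. ∎

### 3.2 The lower bound, without logarithms

Theorem 6 of [1] states a lower bound of $\tilde\Omega(\zeta(W)^2/(\varepsilon^2n))$ for symmetric $W$. It is proved by reduction to the lower bound of [3].

Some normalization of $W$ is necessary. For the all-ones matrix $J$, the form is constant although $\zeta(J)>0$. Subtracting $W_{11}J$ only shifts the answer by a known constant, so we assume $W_{11}=0$.

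**Theorem 5.** *Let $W$ be symmetric with $W_{11}=0$, and let $n\ge2$. If the output $T$ of a non-interactive $\varepsilon$-LDP protocol satisfies $\mathbb E(T-h^TWh)^2\le\delta^2$ on every input, then*
$$\delta\ge\frac{\zeta(W)}{720\,\varepsilon\sqrt n}.$$

We read a factorization of $W$ off the randomizer. Step 1 uses the "privacy blanket" of [8]. The polarization in Step 2 is from [1]. Combining a two-point bound with duality goes back to Donoho and Liu [9]; see [10] for the private setting.

*Proof.* **Step 1: pass to i.i.d. inputs.** Draw the inputs independently from $p\in\Delta$, and let $F=h^TWh$. Then $\mathbb E_pF=p^TVp$, where
$$V_{ab}=\Big(1-\frac1n\Big)W_{ab}+\frac{W_{aa}+W_{bb}}{2n}.$$
Since $P_a\ge P_1/e$, we may imagine that each user, independently with probability $1/e$, ignores her input and samples from $P_1$. Let $I$ be the set of such users. Given $I$ and the inputs outside $I$, the output $T$ is independent of $F$.

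Write $F=\sum_{U\subseteq[n]}F_U$ for the orthogonal Hoeffding decomposition: $F_U$ depends only on the inputs in $U$ and has mean zero in each of them. Then
$$\delta^2\ge\mathbb E\operatorname{Var}\big(F\mid I,(x_i)_{i\notin I}\big)=\sum_U\Pr[U\cap I\ne\emptyset]\ \mathbb EF_U^2\ge\frac{\operatorname{Var}F}{e}.$$
Put $\rho=3\delta\ge(1+\sqrt e)\delta$. It follows that $\mathbb E_p(T-p^TVp)^2\le\rho^2$ for all $p\in\Delta$.

**Step 2: compare two distributions.** In the Hilbert space $H=L^2(P_1)$, let $\phi_a=dP_a/dP_1-1$. Then $\phi_1=0$ and $\|\phi_a\|\le e^\varepsilon-1\le2\varepsilon$. For $d\in\mathbb R^k$, put $\Phi d=\sum_ad_a\phi_a$. Under $q\in\Delta$, each message has density $1+\Phi q\ge1/e$ relative to $P_1$.

Suppose $p,q\in\Delta$ and $\|\Phi(p-q)\|\le1/(2\sqrt n)$. The likelihood ratio $\Lambda$ of the $n$ messages under $p$ versus $q$ satisfies
$$\mathbb E_q\Lambda^2=\Big(1+\int\frac{(\Phi(p-q))^2}{1+\Phi q}\,dP_1\Big)^n\le e^{e/4}<2 .$$
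By Cauchy–Schwarz,
$$|p^TVp-q^TVq|\le\mathbb E_p|T-p^TVp|+\mathbb E_q\big[\Lambda\,|T-q^TVq|\big]\le3\rho .$$
The same bound applies to the pair $p'=(p+\mathbf 1_a)/2$ and $q'=(q+\mathbf 1_a)/2$. Hence
$$|(V(p-q))_a|=\Big|2\big(p'^TVp'-q'^TVq'\big)-\tfrac12\big(p^TVp-q^TVq\big)\Big|\le8\rho .$$

**Step 3: dualize.** Every $d$ with $\sum_bd_b=0$ and $\|d\|_1\le2$ is a difference of two distributions. By rescaling, Step 2 therefore gives
$$|(Vd)_a|\le4\rho\|d\|_1+16\rho\sqrt n\,\|\Phi d\|\qquad\text{whenever }\textstyle\sum_bd_b=0 .$$
By Hahn–Banach, the functional $(d,\Phi d)\mapsto(Vd)_a$ extends to $\mathbb R^k\oplus H$ with the same bound. Its $H$-component is a vector $g_a$ with $\|g_a\|\le16\rho\sqrt n$, and $|(Vd)_a-\langle g_a,\Phi d\rangle|\le4\rho\|d\|_1$ for all such $d$. Taking $d=\mathbf 1_b-\mathbf 1_1$ gives
$$|V_{ab}-V_{a1}-\langle g_a,\phi_b\rangle|\le8\rho .$$
Apply this also with $(1,a)$ in place of $(a,b)$. Since $V_{1a}=V_{a1}$ and $V_{11}=0$, we get
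$$|V_{ab}-\langle g_a,\phi_b\rangle-\langle\phi_a,g_1\rangle|\le16\rho .$$
Each of the two subtracted matrices has $\gamma_2$ norm at most $32\rho\varepsilon\sqrt n$. Thus $\zeta(V)\le80\rho\varepsilon\sqrt n$.

It remains to pass from $V$ to $W$. Let $D_{ab}=V_{aa}=W_{aa}$. If $A$ approximates $V$, then the matrix $(A_{aa})_{a,b}$ approximates $D$ at least as well, and its $\gamma_2$ norm is at most $\|A\|_\infty\le\gamma_2(A)$. So $\zeta(D)\le\zeta(V)$. Like $\gamma_2$, the quantity $\zeta$ is a norm invariant under transposition. Since $(1-\frac1n)W=V-\frac1{2n}(D+D^T)$,
$$\zeta(W)\le\frac{n+1}{n-1}\,\zeta(V)\le720\,\delta\varepsilon\sqrt n. \qquad∎$$
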